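# The Trace of a Random Plane Partition: Uniform Asymptotics, Local Limit Theorems and Unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(m,n)$ be the number of plane partitions of $n$ with trace $m$. Kamenov and Mutafchiev proved that the trace is asymptotically normal. We obtain a single asymptotic formula for $Q(m,n)$ that holds whenever $m\to\infty$ and $n-m\to\infty$. We also determine the zone in which the Gaussian density approximates the individual probabilities, and we show that $Q(m,n)$ is unimodal in $m$ for all large $n$. The asymptotic formula extends to partitions with weights $a_j\asymp j^{\alpha-1}$, $\alpha\ge2$. For $\alpha\ge 2$ we prove the local form of a conjecture of Haselgrove and Temperley, assuming only $\sum_{j\le x}a_j\asymp x^\alpha$ and a necessary divisibility condition.

## 1. Introduction

A sequence $\{a_j\}_{j\ge1}$ of non-negative weights defines numbers $Q(m,n)$ and $Q(n)$ by

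$$\prod_{j=1}^\infty(1-ux^j)^{-a_j}=\sum_{m,n\ge0}Q(m,n)u^mx^n,\qquad Q(n)=\sum_mQ(m,n).\tag{1.1}$$

For integer weights, $Q(m,n)$ counts the partitions of $n$ into $m$ parts when a part of size $j$ is available in $a_j$ colours. Meinardus [14] found the asymptotics of $Q(n)$ under conditions which require, among other things, that $\sum a_jj^{-s}$ converge for $\Re s>\alpha>0$ and continue to a larger half-plane with only a simple pole, at $\alpha$. For $\alpha<2$, Haselgrove and Temperley [9] obtained a non-Gaussian local limit theorem for $Q(m,n)/Q(n)$. They conjectured that the limit is Gaussian for $\alpha\ge2$ (see the account in [13]).

Our main example is $a_j=j$, for which $\alpha=2$. A plane partition of $n$ is an array $(\omega_{i,j})_{i,j\ge1}$ of non-negative integers with sum $n$ whose rows and columns are non-increasing. Its trace is $\sum_j\omega_{j,j}$. By a theorem of Stanley [20], $Q(m,n)$ with $a_j=j$ counts the plane partitions of $n$ with trace $m$. So the trace $\tau_n$ of a uniformly chosen plane partition of $n$ satisfies $P(\tau_n=m)=Q(m,n)/Q(n)$. Kamenov and Mutafchiev [13] proved that

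$$\frac{\tau_n-c_0n^{2/3}}{c_1n^{1/3}\log^{1/2}n},\qquad c_0=\frac{\zeta(2)}{[2\zeta(3)]^{2/3}},\quad c_1=\frac{\sqrt{1/3}}{[2\zeta(3)]^{1/3}},$$

converges weakly to the standard normal law.

Mutafchiev later found the weak limits of the number of parts for general weights [16] and the asymptotics of $E\tau_n$ [17]. The trace in residue classes is studied in [2, 3], and the polynomials $\sum_mQ(m,n)u^m$ in [1].

Two works on the individual numbers $Q(m,n)$ are closest to ours. Stark [21] treated weights $a_j\sim cj^{\alpha-1}$, $\alpha>0$, under further analytic conditions, in the range $m/\log^3n\to\infty$, $m=o(n^{\alpha/(\alpha+1)})$. For plane partitions this range lies below the typical value of the trace. Panagiotou and Ramzews [19] treated exponentially growing weights on both sides of a phase transition. They left the transition window open, and their method excludes polynomial weights.

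We use two conditions on the weights, always with a fixed $\alpha\ge2$.

**(A)** $a_j\asymp j^{\alpha-1}$ for all $j\ge1$.

**(B)** $\sum_{j\le x}a_j\asymp x^\alpha$ for large $x$, and $\gcd\{j-k:a_ja_k>0\}=1$.

Clearly (A) implies (B). For weights $\{w_j\}_{j\ge1}$ and parameters $t>0$, $s>-t$, put $q_j=e^{-s-jt}$, $v_j=q_j/(1-q_j)^2$ and

$$\begin{gathered}\mu=\sum_{j\ge1}\frac{w_jq_j}{1-q_j},\qquad \nu=\sum_{j\ge1}\frac{jw_jq_j}{1-q_j},\\ V=\sum_{j\ge1}w_jv_j,\quad C=\sum_{j\ge1}jw_jv_j,\quad B=\sum_{j\ge1}j^2w_jv_j,\quad\sigma^2=V-\frac{C^2}B.\end{gathered}\tag{1.2}$$

Our main result covers both tails, the centre and the transition window.

**Theorem 1.** *Assume (A) and put $a=a_1$. For $1\le m<n$ let $N=n-m$, and let $(s,t)$ be the unique minimum point in $(0,\infty)^2$ of $F(s,t)+ms+Nt$, where*

$$F(s,t)=-\sum_{j\ge0}a_{j+1}\log(1-e^{-s-jt}).$$

*Define $\sigma$ and $B$ by (1.2) with $w_j=a_{j+1}$. Then, uniformly as $\min(m,n-m)\to\infty$,*

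$$Q(m,n)\sim\frac{e^{F(s,t)+ms+Nt}}{2\pi\sigma\sqrt B}\,K_a\!\left(\frac1{s\sigma}\right),$$

*where*

$$K_a(\rho)=\frac1{\Gamma(a)}\int_0^\infty y^{a-1}e^{-y-\rho^2(y-a)^2/2}\,dy.$$

For plane partitions $a=1$, and

$$K_1(\rho)=\sqrt{2\pi}\,\rho^{-1}e^{-1+1/(2\rho^2)}\,\Phi(\rho-1/\rho),$$

where $\Phi$ is the standard normal distribution function.

In this case the two remaining ends of the range are elementary. Bounded $m$ is covered by (3.6) below. For the other end, let $Q^*(k,N)$ and $Q^*(N)$ denote the numbers (1.1) for the weights $j+1$. Replacing $u$ by $u/x$ in (1.1) with $a_j=j$ gives

$$Q(m,n)=\sum_{k=0}^mQ^*(k,n-m).\tag{1.3}$$

Hence $Q(m,n)=Q^*(n-m)$ for $m\ge n/2$.

The next theorem is the local form of the Haselgrove–Temperley conjecture.

**Theorem 2.** *Assume (B). In (1.2) take $w_j=a_j$ and $s=0$, and determine $t$ by $\nu=n$. Then*

$$\lim_{n\to\infty}\ \sup_m\left|\sigma\frac{Q(m,n)}{Q(n)}-\frac1{\sqrt{2\pi}}e^{-(m-\mu)^2/(2\sigma^2)}\right|=0.$$

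By the Wiener–Ikehara theorem, the growth condition in (B) already follows from the condition of Meinardus quoted above. His other two conditions are not needed.

The divisibility condition cannot be removed. Suppose that all available sizes are congruent to $j_0$ modulo $d>1$. Then $Q(m,n)>0$ forces $n\equiv mj_0\pmod d$. So either $Q(n)=0$ for infinitely many $n$, or $Q(m,n)Q(m+1,n)=0$ for all $m$ and $n$.

For the trace we can describe explicitly how the Gaussian approximation breaks down. Let $\gamma$ be Euler's constant, and let $\mathcal G$ be the Barnes function,

$$\mathcal G(1+x)=(2\pi)^{x/2}e^{-x/2-(1+\gamma)x^2/2}\prod_{j\ge1}\left(1+\frac xj\right)^je^{-x+x^2/(2j)}.\tag{1.4}$$

**Theorem 3.** *Fix $0<\varepsilon<1$. Write the integer $m$ as $c_0n^{2/3}+zc_1n^{1/3}\log^{1/2}n$, and put $\xi=z\sqrt{3/\log n}$. The following hold as $n\to\infty$.*

*(a) Uniformly for $-1/\varepsilon\le\xi\le1-\varepsilon$,*

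$$P(\tau_n=m)\sim\frac{e^{-z^2/2}}{c_1n^{1/3}\sqrt{2\pi\log n}}\cdot\frac{(2\pi)^{-\xi/2}e^{-\kappa\xi^2}}{\mathcal G(1-\xi)},\qquad\kappa=\frac{\zeta(2)^2}{3\zeta(3)}+\frac{\log[2\zeta(3)]}6.$$

*(b) Uniformly for $\xi\ge1+\varepsilon$ and $m\le n$, we have $P(\tau_n=m)\sim Q^*(n-m)/Q(n)$.*

Summing (a) over bounded $z$ recovers the theorem of [13]. The second factor in (a) is $1-\xi/2+O(\xi^2)$. So the Gaussian density is asymptotically exact for $z=o(\sqrt{\log n})$, and is not so throughout any zone $|z|\le c\sqrt{\log n}$.

**Theorem 4.** *Let $a_j=j$. There is an absolute constant $N_0$ such that*

$$Q(m,n)^2>Q(m-1,n)\,Q(m+1,n)\qquad(2\le m\le n-N_0).\tag{1.5}$$

*For $n\ge2N_0$ the distribution of $\tau_n$ is unimodal, with one mode or two adjacent modes.*

Some restriction on $n-m$ is necessary. The values $Q^*(4),Q^*(5),Q^*(6)$ are $33,70,149$, so the inequality in (1.5) fails at $m=n-5$ for every $n\ge12$. We do not compute $N_0$, and we do not prove unimodality for every $n$.

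Theorems 1 and 4 are counterparts of Szekeres' asymptotic formula and unimodality theorem for linear partitions [22]. Theorem 3(b) is a counterpart of a result of Hwang [12]. Theorem 3(a) has the form familiar from mod-Gaussian convergence [6]; the link between the Barnes function and sums of gamma variables is discussed in [18].

The proofs use Khinchin's method of conditioning independent variables, as in [7, 8]. We treat the smallest parts separately. This device is standard for the ground state of a Bose gas [4, 10, 11] and also appears in [19]. Under (B), the usual pointwise estimate on the minor arcs is replaced by Wiener's majorant principle (see [15, Chap. 7]).

Section 2 establishes a bivariate local limit theorem with the uniformity that we need. Section 3 derives the four theorems from it.

## 2. Preliminary Asymptotics

We write $f\ll g$ for $f=O(g)$, and $c$ denotes a positive constant that may change from line to line. Uniform statements are proved along arbitrary sequences of parameters, so we may always pass to subsequences.

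Let $X_1,X_2,\dots$ be independent negative binomial variables with $Eu^{X_j}=[(1-q_j)/(1-uq_j)]^{w_j}$. Set

$$M=\sum_{j\ge1}X_j,\qquad S=\sum_{j\ge1}jX_j,\qquad p(k,l)=p_{s,t}(k,l)=P(M=k,\ S=l).$$

The vector $(M,S)$ has mean $(\mu,\nu)$ and covariance form

$$\Sigma(\theta,\varphi)=\sum_jw_jv_j(\theta+j\varphi)^2=\sigma^2\theta^2+B(\varphi+C\theta/B)^2.$$

Direct calculation gives

$$\partial_s\mu=-V,\qquad\partial_t\mu=\partial_s\nu=-C,\qquad\partial_t\nu=-B,\tag{2.1}$$

and, for $r<s+t$,

$$p_{s,t}(k,l)=e^{-rk}\,E_{s,t}(e^{rM})\,p_{s-r,t}(k,l).\tag{2.2}$$

Put $\lambda=e^{-s}t^{-\alpha}$ and $h=\min(1,s+t)$. For fixed weights, call a sequence of pairs $(s,t)$ *regular* if

- $t\to0$, $\lambda\to\infty$ and $s\ge-(1-\delta)t$ for a fixed $\delta\in(0,1)$, and
- either $\{w_j\}$ satisfies (A), or it satisfies (B) and $s=O(t)$.

All three lemmas below concern regular sequences.

**Lemma 1.** *We have*

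$$\mu\asymp\lambda,\qquad\nu\asymp\lambda/t,\qquad B\asymp\lambda/t^2,\qquad\lambda\ll V\ll\lambda/h^2,$$

$$\Sigma(\theta,\varphi)\asymp V\theta^2+B\varphi^2,\qquad\sigma^2\asymp V,\qquad h\sigma\to\infty.$$

*If $w_j\asymp j$, then $V\ll\lambda\log(1/t)$. If in addition $s=O(t)$, then $V\asymp t^{-2}\log(1/t)$.*

*Proof.* By the growth condition there are $K>1$ and $x_0\ge1$ such that

$$\sum_{x<j\le Kx}w_j\gg x^\alpha\qquad(x\ge x_0).\tag{2.3}$$

Since $s+jt\ge\delta jt$, we have $1-q_j\gg\min(1,jt)$. Also $1-q_j\ge h/2$. Dyadic summation and (2.3) give

$$\sum_jw_jq_j(jt)^b\asymp\lambda\qquad\text{for each fixed }b>-\alpha.$$

These facts prove the first four estimates. They also give

$$\sum_jj^3w_jq_j(1-q_j)^{-3}\ll\lambda/t^3.\tag{2.4}$$

If $j\in(x,Kx]$ and $k\in(2Kx,2K^2x]$, then $(\theta+j\varphi)^2+(\theta+k\varphi)^2\gg\theta^2+x^2\varphi^2$. So in at least one of these two intervals every index $j$ satisfies $(\theta+j\varphi)^2\gg\theta^2+x^2\varphi^2$. Take $x=1/(2K^2Rt)$ with $R\ge1$ fixed. By (2.3),

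$$\sum_{j\le1/(Rt)}w_jq_j(\theta+j\varphi)^2\gg_R\lambda(\theta^2+t^{-2}\varphi^2).\tag{2.5}$$

Hence $\Sigma\gg B\varphi^2$. We also have $V\theta^2\le2\Sigma+2B\varphi^2$ and $\Sigma\le2V\theta^2+2B\varphi^2$. This proves the estimate for $\Sigma$, and then $\sigma^2=\min_\varphi\Sigma(1,\varphi)\asymp V$.

If $h$ is bounded away from zero, then $h^2V\gg\lambda\to\infty$. Suppose that $h\to0$. For $h/t\le j\le1/t$ we have $s+jt\le2jt$, so $v_j\gg(jt)^{-2}$. As $h/t\ge\delta$, this range contains $\gg\log(1/h)$ disjoint intervals $(x,Kx]$ with $x\ge x_0$. Each contributes $\gg t^{-2}x^{\alpha-2}\ge t^{-2}$ to $V$. Therefore $h^2V\gg\log(1/h)\to\infty$.

The last two assertions follow from $v_j\ll q_j(1+(jt)^{-2})$ and from the bound $v_j\gg(jt)^{-2}$, which holds for $j\le1/t$ when $s=O(t)$. ∎

Next we estimate the characteristic function

$$\chi(\theta,\varphi)=E\exp\{i\theta(M-\mu)+i\varphi(S-\nu)\}.$$

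**Lemma 2.** *For fixed $R\ge1$ and $b\ge0$,*

$$\int_{|\varphi|\le Rt}\int_{|\theta|\le\pi}(1+\sigma|\theta|+\sqrt B|\varphi|)^b\,\bigl|\chi-e^{-\Sigma/2}\bigr|\,d\theta\,d\varphi=o\!\left(\frac1{\sigma\sqrt B}\right),$$

$$\int_{|\varphi|\le Rt}(1+\sqrt B|\varphi|)^b\,\bigl|\chi(0,\varphi)-e^{-B\varphi^2/2}\bigr|\,d\varphi=o(B^{-1/2}).$$

*If (A) holds and $\lambda\ge\log^2(1/t)$, the range $|\varphi|\le Rt$ may be replaced by $|\varphi|\le\pi$.*

*Proof.* Put $y=\sqrt V\theta$, $z=\sqrt B\varphi$ and $H=h^2V$. By Lemma 1, $H\to\infty$. Taylor's formula and (2.4) give

$$\log\chi+\frac\Sigma2\ll\sum_j\frac{w_jq_j|\theta+j\varphi|^3}{(1-q_j)^3}\ll\frac{|y|^3}{\sqrt H}+\frac{|z|^3}{\sqrt\lambda}.$$

Thus $\chi-e^{-\Sigma/2}\to0$ for fixed $y$ and $z$.

To find a majorant, write $\Psi=-\log|\chi|$ in two ways:

$$\Psi(\theta,\varphi)=\sum_{j,r\ge1}\frac{w_jq_j^r}r\bigl(1-\cos r(\theta+j\varphi)\bigr)=\frac12\sum_jw_j\log\left(1+4v_j\sin^2\frac{\theta+j\varphi}2\right).\tag{2.6}$$

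Let $|\theta|\le\pi$ and $|\varphi|\le Rt$. For $j\le1/(Rt)$ we have $|\theta+j\varphi|\le\pi+1$, so $1-\cos(\theta+j\varphi)\gg(\theta+j\varphi)^2$. By (2.5), $\Psi(\theta,\varphi)\gg B\varphi^2$. The inequality $1-\cos(x-x')\le2(1-\cos x)+2(1-\cos x')$ then gives

$$\Psi(\theta,0)\le2\Psi(\theta,\varphi)+2\Psi(0,\varphi)\le2\Psi(\theta,\varphi)+B\varphi^2\ll\Psi(\theta,\varphi).$$

Since $v_j\le4/h^2$, the concavity of the logarithm yields $\Psi(\theta,0)\ge(H/8)\log(1+\theta^2/h^2)$. Altogether, with $c=c(R)$,

$$|\chi(\theta,\varphi)|\le(1+y^2/H)^{-cH}e^{-cz^2}\qquad(|\theta|\le\pi,\ |\varphi|\le Rt).\tag{2.7}$$

The right-hand side is non-increasing in $H$, so we may replace $H$ by an arbitrarily large constant. Also $e^{-\Sigma/2}\le e^{-c(y^2+z^2)}$ by Lemma 1. Dominated convergence proves both estimates.

Now assume (A), and let $10t<|\varphi|\le\pi$. For $1/t<j\le2/t$ we have $w_jq_j\gg\lambda t$, and the sum of $e^{ij\varphi}$ over these $j$ has modulus at most $\pi/(10t)$. Hence, for every $\theta$,

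$$\Psi(\theta,\varphi)\ge\sum_jw_jq_j\bigl(1-\cos(\theta+j\varphi)\bigr)\gg\lambda.\tag{2.8}$$

So $|\chi|$ and $e^{-\Sigma/2}$ are at most $e^{-c\lambda}$ in this range. If $\lambda\ge\log^2(1/t)$, then $\sigma$ and $\sqrt B$ are $\ll\sqrt\lambda/t\le\sqrt\lambda\,e^{\sqrt\lambda}$, and the range is negligible. ∎

**Lemma 3.** *Uniformly over all integers $k$ and all integers $l\ge1$,*

$$2\pi\sigma\sqrt B\,p(k,l)=\exp\left\{-\frac{(k-\mu-C(l-\nu)/B)^2}{2\sigma^2}-\frac{(l-\nu)^2}{2B}\right\}+o(1),\tag{2.9}$$

$$p(k,l)\ll\frac{e^{-|k-\mu|/\sigma}}{\sigma\sqrt B}.\tag{2.10}$$

*If $l-\nu=o(\sqrt B)$, then*

$$P(S=l)\sim(2\pi B)^{-1/2}.\tag{2.11}$$

*If (A) holds and $\lambda\ge\log^2(1/t)$, then also, uniformly in $k$ and $l$,*

$$p(k,l+1)-2p(k,l)+p(k,l-1)\ll\frac{e^{-|k-\mu|/\sigma}}{\sigma B^{3/2}}.\tag{2.12}$$

*Proof.* We start from

$$p(k,l)=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\chi(\theta,\varphi)e^{-i\theta(k-\mu)-i\varphi(l-\nu)}\,d\theta\,d\varphi.$$

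By Lemma 2, the strip $|\varphi|\le Rt$ produces the right-hand side of (2.9) for each fixed $R$. It remains to bound the contribution $J$ of $|\varphi|>Rt$. Lemma 2 does this when (A) holds and $\lambda\ge\log^2(1/t)$. Two cases are left.

*Case 1: (A) holds and $\lambda<\log^2(1/t)$.* Here $e^{-s}=\lambda t^\alpha\to0$, so $h=1$, $V\asymp\lambda$ and $\sigma\sqrt B\asymp\lambda/t$. Take $R=10$ and put

$$\Lambda=\sum_jw_jq_j\asymp\lambda,\qquad g(\varphi)=\Lambda^{-1}\sum_jw_jq_je^{ij\varphi}.$$

The vector $(M,S)$ has the law of $\sum_{j,r\ge1}Y_{j,r}\cdot(r,rj)$, where the $Y_{j,r}$ are independent Poisson variables with means $w_jq_j^r/r$. The probability that $Y_{j,r}\ne0$ for some $j$ and some $r\ge2$ is $O(\lambda^2t^\alpha)=o(t/\lambda)$. Therefore, uniformly in $k\ge0$ and $\varphi$,

$$E\bigl(e^{i\varphi S}\mathbf 1_{\{M=k\}}\bigr)=e^{-\Lambda}\frac{\Lambda^k}{k!}g(\varphi)^k+o(t/\lambda).$$

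By (2.8), $|g(\varphi)|\le1-c$ for $10t<|\varphi|\le\pi$. Since $\max_jw_jq_j\ll\lambda t$, Parseval's identity gives $\int_{-\pi}^\pi|g|^2\ll t$. Integrating first over $\theta$, we obtain for $k\ge2$

$$J\ll t\Lambda^2e^{-c\Lambda}+o(t/\lambda)=o(t/\lambda).$$

For $k\le1$ both sides of (2.9) are $o(1)$. Indeed, $p(k,l)\le e^{-\Lambda}w_lq_l=o(t/\lambda)$, while the exponent in (2.9) is at most $-(k-\mu)^2/(2V)\le-c\lambda$ by the Cauchy–Schwarz inequality.

*Case 2: (B) holds and $s=O(t)$.* We work on the torus $(\mathbb R/2\pi\mathbb Z)^2$. By (2.6), the function $f=|\chi|^{1/2}=e^{-\Psi/2}$ has non-negative summable Fourier coefficients. So does $T(\theta,\varphi)=(1-|\theta|/t)_+(1-|\varphi|/t)_+$. By Parseval's identity, translating $T$ cannot increase $\iint Tf$. So for every axis-parallel square $\Delta$ of side at most $t$, (2.7) with $R=1$ gives

$$\iint_\Delta f\le4\iint Tf\ll\frac1{\sigma\sqrt B}.\tag{2.13}$$

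Choose a finite set $I$ of indices with positive weights such that

$$\gcd\{j-j':j,j'\in I\}=1,\qquad\sum_{j\in I}w_j-\max_{j\in I}w_j\ge6.$$

This is possible because $\sum w_j=\infty$. Let $\|\cdot\|$ denote the distance to $2\pi\mathbb Z$. For $j\in I$ we have $v_j\asymp t^{-2}$, so (2.6) gives

$$f\ll\Pi,\qquad\Pi(\theta,\varphi)=\prod_{j\in I}(1+\|\theta+j\varphi\|/t)^{-w_j/2}.$$

Divide the torus into squares of side between $t/2$ and $t$. On each of them $\Pi$ varies by a bounded factor. Since $|\chi|\ll\Pi f$, (2.13) yields

$$\sigma\sqrt B\,|J|\ll t^{-2}\iint_{\|\varphi\|>(R-1)t}\Pi,\tag{2.14}$$

with a constant independent of $R\ge2$.

For distinct $j,j'\in I$, the map $(\theta,\varphi)\mapsto(\theta+j\varphi,\theta+j'\varphi)$ is a finite covering of the torus. Let $Z$ be the union of the kernels of these maps, a finite set, and let $d$ be the distance from $(\theta,\varphi)$ to $Z$. Then $\|\theta+j\varphi\|\gg d$ for all $j\in I$ with at most one exception. Hence $\Pi\ll(1+d/t)^{-3}$.

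Split the integral in (2.14) according to the nearest point of $Z$, and dilate each piece about that point by $1/t$. At a non-zero point of $Z$, the divisibility condition shows that $\|\theta+j\varphi\|\ne0$ for some $j\in I$. The dilated integrand then tends to zero pointwise, so this piece is $o(1)$ by dominated convergence. The piece at the origin is $O(1/R)$. As $R$ is arbitrary, (2.9) follows.

To prove (2.10), note that $1/\sigma=o(h)$. A change of $s$ by at most $1/\sigma$ therefore preserves regularity and multiplies all the $v_j$ by $1+o(1)$, uniformly in $j$. For $r=\pm1/\sigma$ we get $p_{s-r,t}(k,l)\ll1/(\sigma\sqrt B)$ from (2.9), and $\log Ee^{r(M-\mu)}\ll r^2V\ll1$ from Taylor's formula. Now (2.2) gives (2.10).

The same argument proves (2.12). A second difference in $l$ inserts the factor $2\cos\varphi-2$ into the Fourier integral, so that of $p_{s-r,t}$ is $O(\sigma^{-1}B^{-3/2})$ by Lemma 2.

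Finally, (2.11) follows by summing (2.9) over $|k-\mu|\le K'\sigma$, bounding the other terms by (2.10), and letting $K'\to\infty$. ∎

## 3. Proofs of the Main Results

### 3.1. The uniform asymptotic formula: proof of Theorem 1

The function $F(s,t)+ms+Nt$ is strictly convex and tends to infinity as $(s,t)$ leaves the compact subsets of $(0,\infty)^2$. So it has a unique minimum point.

Take the variables of Section 2 at this point, with $w_j=a_{j+1}$. Add an independent variable $X_0$ with $Eu^{X_0}=[(1-e^{-s})/(1-ue^{-s})]^a$; it counts the parts of size one. The equations for the minimum are

$$m=EX_0+\mu=\frac a{e^s-1}+\mu,\qquad N=\nu.\tag{3.1}$$

Replacing $u$ by $u/x$ in (1.1), we obtain

$$Q(m,n)=e^{F(s,t)+ms+Nt}\,P(X_0+M=m,\ S=N).\tag{3.2}$$

Let $\min(m,N)\to\infty$. Since $N\le\sum_jjw_j/(e^{jt}-1)$, we have $t\to0$. If $s\le1$, then $\lambda\ge t^{-\alpha}/e$. If $s>1$, then (3.1) gives $m\ll1+\lambda$. Thus

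$$\lambda\gg\min(m,t^{-2}),\tag{3.3}$$

and the sequence $(s,t)$ is regular. Put $\rho=1/(s\sigma)$. We must show that

$$P(X_0+M=m,\ S=N)=\sum_kP(X_0=m-k)\,p(k,N)\sim\frac{K_a(\rho)}{2\pi\sigma\sqrt B}.\tag{3.4}$$

We may assume that $\rho\to\rho_\infty\in[0,\infty]$.

Suppose that $\rho_\infty<\infty$. Let $W_a$ have the gamma density $y^{a-1}e^{-y}/\Gamma(a)$. Then

$$(X_0-EX_0)/\sigma\ \text{ converges weakly to }\ \rho_\infty(W_a-a).\tag{3.5}$$

For $\rho_\infty=0$ this follows from $\operatorname{Var}X_0\le a/s^2$. For $\rho_\infty>0$ we have $s\to0$, so $sX_0$ converges weakly to $W_a$ and $sEX_0\to a$. By (2.9) and (3.1), the sum in (3.4) multiplied by $2\pi\sigma\sqrt B$ equals

$$E\exp\{-(X_0-EX_0)^2/(2\sigma^2)\}+o(1)=K_a(\rho_\infty)+o(1).$$

Since $K_a$ is continuous and positive, (3.4) follows.

Now suppose that $\rho\to\infty$. Then $s\to0$ and $s(m-\mu)\to a$. By (2.10), the terms with $|k-\mu|>a/(3s)$ contribute

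$$\ll\frac{e^{-a\rho/3}}{\sigma\sqrt B}=\frac{s\rho\,e^{-a\rho/3}}{\sqrt B}=o(s/\sqrt B).$$

For the other terms, Stirling's formula gives uniformly

$$P(X_0=m-k)\sim s\,y^{a-1}e^{-y}/\Gamma(a),\qquad y=s(m-k).$$

This is $O(s)$, and $y\to a$ when $k-\mu=O(\sigma)$. By (2.10) and (2.11), the sum in (3.4) is asymptotic to

$$\frac{s\,a^{a-1}e^{-a}}{\Gamma(a)\sqrt{2\pi B}}.$$

This agrees with (3.4), because $K_a(\rho)\sim\sqrt{2\pi}\,a^{a-1}e^{-a}/(\Gamma(a)\rho)$ as $\rho\to\infty$. ∎

### 3.2. The local limit theorem: proof of Theorem 2

For $s=0$, the function $\nu$ decreases from $\infty$ to $0$ as $t$ increases. So $\nu=n$ has a unique root $t$, which tends to zero, and $(0,t)$ is regular. We have

$$Q(m,n)/Q(n)=p(m,n)/P(S=n).$$

The theorem follows from (2.9) and (2.11) with $l=\nu=n$. ∎

### 3.3. The correction to the Gaussian law: proof of Theorem 3

Let $w_j=j$, $t=[2\zeta(3)/n]^{1/3}$, $L=\log(1/t)$ and $\ell=\frac13\log n$. Then

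$$\ell=L+\tfrac13\log[2\zeta(3)],\qquad m=\zeta(2)t^{-2}+\xi\ell/t,\qquad z^2=\xi^2\ell.$$

The subscript $0$ refers to $s=0$. As functions of $t$, the sums $\mu_0$, $\nu_0$ and $V_0$ have the Mellin transforms $\Gamma(x)\zeta(x-1)\zeta(x)$, $\Gamma(x)\zeta(x-2)\zeta(x)$ and $\Gamma(x)\zeta(x-1)^2$. Taking residues gives

$$\mu_0=\frac{\zeta(2)}{t^2}-\frac1{2t}+O(1),\qquad\nu_0=n+O(1/t),\qquad V_0=\frac{L+1+\gamma}{t^2}+O(1).$$

*(a)* Take $s=-\xi t$, so that $(s,t)$ is regular. Uniformly for $-1/\varepsilon\le\xi\le1-\varepsilon$, Riemann sums give $C\sim2\zeta(2)t^{-3}$ and $B\sim6\zeta(3)t^{-4}$. Also $\partial_sV\ll\sum_jj(jt)^{-3}\ll t^{-3}$. Hence $V=t^{-2}(L+O(1))$, and by (2.1),

$$\sigma^2\sim\frac\ell{t^2},\qquad\mu=m+O(1/t),\qquad\nu=n+\frac{2\zeta(2)\xi+o(1)}{t^2}.$$

At $(k,l)=(m,n)$, the exponent in (2.9) is therefore $-\zeta(2)^2\xi^2/(3\zeta(3))+o(1)$. From (2.2), (2.9) and (2.11) we obtain

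$$P(\tau_n=m)=\frac{p_{0,t}(m,n)}{P_0(S=n)}\sim\frac t{\sqrt{2\pi\ell}}\exp\left\{-\xi tm-\frac{\zeta(2)^2\xi^2}{3\zeta(3)}\right\}E_0e^{\xi tM}.$$

With $\psi(x)=-\log(1-e^{-x})$ we have

$$\log E_0e^{\xi tM}-\xi t\mu_0-\frac{\xi^2t^2}2V_0=\sum_jj\left[\psi(jt-\xi t)-\psi(jt)+\xi t\psi'(jt)-\frac{\xi^2t^2}2\psi''(jt)\right].$$

Since $\psi'''(x)\ll x^{-3}$, the $j$th term is $O(j^{-2})$. As $t\to0$ it tends to $-j\log(1-\xi/j)-\xi-\xi^2/(2j)$, uniformly in $\xi$. Dominated convergence and (1.4) give

$$\log E_0e^{\xi tM}=\frac{\zeta(2)\xi}t+\frac{\xi^2L}2-\frac\xi2\log2\pi-\log\mathcal G(1-\xi)+o(1).$$

Substituting this above proves (a).

*(b)* Put $N=n-m$. By (1.3) there is equality when $m\ge n/2$, so we may assume $N>n/2$. Again by (1.3), $Q(m,n)/Q^*(N)$ is the probability that a random partition of $N$ with weights $j+1$ has at most $m$ parts. We apply Theorem 2 to these partitions. Since

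$$\sum_j\frac{j(j+1)}{e^{jt}-1}=n+(\zeta(2)+o(1))t^{-2}>N,$$

the parameter in that theorem exceeds $t$. So its $\sigma$ is $O(\sqrt L/t)$, and its $\mu$ is at most

$$\sum_j\frac{j+1}{e^{jt}-1}=\frac{\zeta(2)}{t^2}+\frac{L+O(1)}t.$$

For $\xi\ge1+\varepsilon$ we get $(m-\mu)/\sigma\to\infty$, and the probability tends to one. ∎

### 3.4. Log-concavity: proof of Theorem 4

Let $a_j=j$. It suffices to show that every sequence of pairs with $m\ge2$ and $N=n-m\to\infty$ has a subsequence on which the inequality in (1.5) holds. We distinguish three cases.

**Case 1: $m\le N^{1/5}$.** We adapt an argument of Erdős and Lehner [5]. The number of ordered sequences of $k$ coloured parts with sum $n$ is

$$A(k,n)=[x^n]\frac{x^k}{(1-x)^{2k}}=\binom{n+k-1}{2k-1}.$$

Clearly $A(k,n)\le k!\,Q(k,n)$. Now order the parts of a partition by size and colour, and add $0,1,\dots,k-1$ to their sizes, keeping the colours. This map is injective and produces distinct sizes, so $k!\,Q(k,n)\le A(k,n+\binom k2)$. Hence

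$$Q(k,n)=\frac{n^{2k-1}}{k!\,(2k-1)!}\bigl(1+O(k^3/n)\bigr)\qquad(1\le k\le n^{1/3}).\tag{3.6}$$

The quotient of the two sides of (1.5) is therefore at least $(1+1/m)(1+O(m^3/n))$. This exceeds one for large $n$, because $m^4/n\to0$.

In the other two cases $m>N^{1/5}$, and we use the notation of Section 3.1, with $a=1$ and $w_j=j+1$. Since $N\asymp\lambda/t\gg1/t$, (3.3) gives $\lambda\gg t^{-1/5}$. So Lemma 2 applies on the whole torus.

**Case 2: $\rho\to\rho_\infty<\infty$.** Let $\eta$ be the characteristic function of $X_0-EX_0$. For real $x$ define the real-valued function

$$f_n(x)=\frac{\sigma\sqrt B}{2\pi}\iint_{[-\pi,\pi]^2}\eta(\theta)\chi(\theta,\varphi)e^{-ix\sigma(\theta-\varphi)}\,d\theta\,d\varphi.$$

As in (3.2), for $r=0,\pm1$ we have

$$Q(m+r,n)=\frac{e^{F(s,t)+(m+r)s+(N-r)t}}{2\pi\sigma\sqrt B}\,f_n(r/\sigma).$$

So it is enough to show that $f_n$ is strictly log-concave on $[-1,1]$.

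Substitute $y=\sigma\theta$ and $z=\sqrt B(\varphi+C\theta/B)$. Then $\Sigma=y^2+z^2$ and

$$\sigma(\theta-\varphi)=(1+C/B)y-\sigma z/\sqrt B.$$

Both $C/B$ and $\sigma/\sqrt B$ are at most $\sqrt{V/B}\ll t\sqrt{\log(1/t)}$, which tends to zero. By Lemma 2 with $b=2$ and by (3.5), $f_n$ and its first two derivatives converge uniformly on $[-1,1]$ to

$$f(x)=E\exp\{-(x-\rho_\infty(W_1-1))^2/2\}$$

and its first two derivatives.

If $\rho_\infty=0$, then $f(x)=e^{-x^2/2}$. Otherwise $f(x)$ is a positive multiple of $e^{-x/\rho_\infty}\Phi(x+\rho_\infty-1/\rho_\infty)$. Since $(\log\Phi)''<0$, we have $(\log f)''<0$ in both cases. The same therefore holds for $f_n$ on $[-1,1]$ when $n$ is large.

**Case 3: $\rho\to\infty$.** Here $s\sigma\to0$ while $h\sigma\to\infty$, so $s=o(t)$. Lemma 1 and (3.1) give

$$N\asymp t^{-3},\quad\mu\asymp t^{-2},\quad B\asymp t^{-4},\quad\sigma^2\asymp t^{-2}\log(1/t),\quad\frac{m-\mu}\sigma\sim\rho\to\infty.\tag{3.7}$$

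We pass to the parameters $(0,t)$, marked by the subscript $0$. We have $B_0\sim B$ and $\sigma_0\asymp\sigma$, and by (2.1),

$$\mu_0-\mu\ll sV=o(\sigma),\qquad\nu_0-N\ll sC=o(\sqrt B).$$

Let $U(k,l)=\sum_{i\le k}p_0(i,l)$. By (1.3), $U(k,l)$ equals $e^{-tl}Q(k,k+l)$ times a factor that depends only on $t$. By the inequality of the arithmetic and geometric means, it suffices to prove that

$$U(m+1,N-1)-2U(m,N)+U(m-1,N+1)<0.$$

The left-hand side equals $D_1+D_2$, where

$$D_1=\sum_{k\le m}\bigl[p_0(k,N+1)-2p_0(k,N)+p_0(k,N-1)\bigr],$$

$$D_2=p_0(m+1,N-1)-p_0(m,N+1).$$

*An estimate for $D_1$.* By Lemma 2, the same sum taken over all $k$ is

$$\frac1{2\pi}\int_{-\pi}^\pi(2\cos\varphi-2)\chi_0(0,\varphi)e^{-i\varphi(N-\nu_0)}\,d\varphi\sim-\frac{B^{-3/2}}{\sqrt{2\pi}}.$$

Since $(m-\mu_0)/\sigma_0\to\infty$, (2.12) shows that the terms with $k>m$ contribute $o(B^{-3/2})$. Hence $D_1\sim-(2\pi)^{-1/2}B^{-3/2}$. It remains to show that $D_2\le o(B^{-3/2})$.

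*An estimate for $D_2$.* If $mt^2\to\infty$, then Markov's inequality and Lemma 1 at $(-t/2,t)$ give

$$D_2\le e^{-tm/2}E_0e^{tM/2}\le\exp\{-tm/2+O(1/t)\}=o(B^{-3/2}).$$

So we may assume that $m\asymp t^{-2}$. We shall prove that $D_2<0$ in this case.

Both $m$ and $N-m$ tend to infinity. We can therefore apply Section 3.1 to $Q^*(m,N)$, for which $a=2$. Mark the resulting objects by an asterisk, and put $s'=s^*-t^*$ and $t'=t^*$.

The variables $X_0^*,X_1^*,\dots$ have the same joint law as $X_1,X_2,\dots$ with weights $w_j=j+1$ and parameters $(s',t')$. Writing $p'=p_{s',t'}$, we thus have

$$\mu(s',t')=m,\qquad\nu(s',t')=N,\qquad p'(k,l)=P(X_0^*+M^*=k,\ S^*=l-k).$$

Since $p_{s,t}(k,l)$ is proportional to $Q^*(k,l)e^{-sk-tl}$, we also have

$$\frac{p_0(m+1,N-1)}{p_0(m,N+1)}=e^{s'-2(t'-t)}\,\frac{p'(m+1,N-1)}{p'(m,N+1)}.\tag{3.8}$$

We first locate $(s',t')$. For each real $r$ there is a unique $\beta(r)>\max(0,-r)$ with $\nu(r,\beta(r))=N$. In particular $\beta(s)=t$ and $\beta(s')=t'$. By (2.1), along this curve

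$$\frac{d\beta}{dr}=-\frac CB<0,\qquad\frac d{dr}\mu(r,\beta(r))=-\sigma^2(r,\beta(r))<0.$$

As $m>\mu(s,t)$, it follows that $s'<s$ and $t'>t$. Hence $0<s^*<2t^*$ for large $n$. Lemma 1 now gives $N-m\asymp(t^*)^{-3}$, and so

$$t^*\asymp t,\qquad\sigma^*\asymp\sigma,\qquad B^*\asymp B.$$

We claim that

$$\sigma s'\to-\infty.\tag{3.9}$$

Otherwise $s-s'\ll1/\sigma$ along a subsequence. For $s'\le r\le s$ we then have $r=o(t)$ and $\beta(r)\ge t$, so $\sigma^2(r,\beta(r))\le V(r,t)\ll\sigma^2$. Integrating over $r$ gives $m-\mu\ll\sigma$, which contradicts (3.7).

Next we estimate the last quotient in (3.8). Since $K_2(x)\asymp\min(1,1/x)$, (3.4) gives

$$p'(m,N)\asymp\min(1/\sigma,s^*)/\sqrt B.$$

The characteristic function $\eta^*$ of $X_0^*-EX_0^*$ satisfies, for $|\theta|\le\pi$,

$$|\eta^*(\theta)|=\left(1+\frac{\sin^2(\theta/2)}{\sinh^2(s^*/2)}\right)^{-1}\ll\min(1,s^*/|\theta|).$$

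By Fourier inversion and Lemma 2, each of $p'(m+1,N-1)$ and $p'(m,N+1)$ differs from $p'(m,N)$ by

$$\ll\iint_{[-\pi,\pi]^2}(|\theta|+|\varphi|)\,|\eta^*(\theta)\chi^*(\theta,\varphi)|\,d\theta\,d\varphi\ll\frac{\min(1/\sigma,s^*)+B^{-1/2}}{\sigma\sqrt B}.$$

From $2/(e^{s^*}-1)\le m\ll t^{-2}$ we get $s^*\gg t^2\asymp B^{-1/2}$. Also $1/\sigma\gg B^{-1/2}$. So both differences are $O(p'(m,N)/\sigma)$.

It follows that the right-hand side of (3.8) is at most $e^{s'}(1+O(1/\sigma))$. By (3.9) this is eventually less than one. Thus $D_2<0$, and (1.5) is proved.

**Unimodality.** Let $n\ge2N_0$. By (1.5), the ratios $Q(m+1,n)/Q(m,n)$ decrease strictly for $1\le m\le n-N_0$. For $n-N_0\le m<n$ they equal $Q^*(n-m-1)/Q^*(n-m)$, by (1.3). These ratios are less than one, since the generating function of $Q^*(N)$ contains the factor $(1-x)^{-2}$. So $Q(m,n)$ increases strictly up to one mode or two adjacent modes, and decreases strictly afterwards. ∎
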